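# Chains and countable suborders of the Mitchell order on rank-to-rank extenders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if there is a rank-to-rank extender, then every countable partial order embeds into the Mitchell order on rank-to-rank extenders. This answers two questions of Ben-Neria and Müller. We prove in ZFC that every chain of rank-to-rank extenders is a well-ordered sum of countable linear orders. If I1 holds at $\lambda$, this condition exactly characterizes the linear orders of size at most $\lambda$ that embed. We also exhibit a partial order of height two that never embeds.

## 1. Introduction

We work in ZFC and write $\mathfrak c=2^{\aleph_0}$. Let $E$ be an extender with ultrapower embedding $i_E:V\to M_E$. As in [2], $E$ is *rank-to-rank* if its length $\lambda$ is the least fixed point of $i_E$ above the critical point and $V_\lambda\subseteq M_E$. The ultrafilters of $E$ are taken on sets in $V_\lambda$, so $E\subseteq V_\lambda$. Let $\mathcal E_\lambda$ be the set of rank-to-rank extenders of length $\lambda$.

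The axiom I2 says that some $\mathcal E_\lambda$ is nonempty. The axiom $\mathrm{I1}(\lambda)$ says that there is a nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$.

The Mitchell order is defined by $E\lhd F$ iff $E\in M_F$. It is not transitive in general. A *chain* is a set of extenders on which $\lhd$ is a strict linear order. An *embedding* of a partial order is an injection $p\mapsto E_p$ such that $p<q\iff E_p\lhd E_q$.

### Previous results

Steel [8] and Neeman [7] identified rank-to-rank extenders as the level at which the Mitchell order becomes ill-founded. Ben-Neria and Müller [2] proved that, under I2, the reverse of every countable ordinal embeds. They also proved that the reverse of $\omega_1$ never embeds. They asked whether I2 implies that the tree $2^{<\omega}$ can be realized, or even every tree order on $\omega$ [2, Questions 5.1 and 5.2].

The strongest previous restriction we know of is Goldberg's proof of a conjecture of Steel.

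**Goldberg's theorem** [3]. *If $E_0\rhd E_1\rhd\cdots$ are in $\mathcal E_\lambda$, then their critical points are cofinal in $\lambda$.*

In particular, $\lhd$ has no cycles on $\mathcal E_\lambda$, and every chain in $\mathcal E_\lambda$ is a countable union of well-orders.

### New results

**Theorem A.** *If $\mathcal E_\lambda\neq\emptyset$, then every countable partial order embeds into $(\mathcal E_\lambda,\lhd)$.*

This extends the existence theorem of [2] and answers both questions, under the same necessary hypothesis.

**Theorem B.**

1. *Every chain of rank-to-rank extenders is a well-ordered sum of countable linear orders.*
2. *If $\mathrm{I1}(\lambda)$ holds, then the lexicographic order $(\lambda^++1)\times\mathbb Q$ embeds into $\mathcal E_\lambda$.*

*Consequently, under $\mathrm{I1}(\lambda)$, a linear order of size at most $\lambda$ embeds into $\mathcal E_\lambda$ if and only if it is a well-ordered sum of countable linear orders.*

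Part (1) excludes the reverse of $\omega_1$. It also excludes orders such as $\cdots+\omega_1+\omega_1+\omega_1$, which are countable unions of well-orders.

On normal measures, arbitrary well-founded orders can consistently be realized [1, 9]. Rank-to-rank extenders behave differently.

**Theorem C.** *Suppose $x_\alpha,y_\alpha$ ($\alpha<\theta$) are rank-to-rank extenders such that $x_\alpha\lhd y_\beta\iff\alpha\ne\beta$, where $\theta$ is a cardinal. Then $\theta\le\mathfrak c$. If $\mathrm{I1}(\lambda)$ holds, there is such a family in $\mathcal E_\lambda$ with $\theta=\mathfrak c$.*

Thus a partial order of height two and size $\mathfrak c^+$ never embeds. Finally, the characterization in Theorem B needs both a size restriction and a hypothesis stronger than I2.

**Theorem D.**

1. *The ordinal $\lambda^++\mathfrak c^+$ does not embed into $\mathcal E_\lambda$.*
2. *If $\mathcal E_\lambda$ contains a chain of size $\mathfrak c^+$, then there is a transitive set model of $\mathrm{ZFC}+\mathrm{I2}$.*

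We use Goldberg's theorem, standard facts about extenders [5, §§23, 24, 26], and the Erdős–Rado theorem $\mathfrak c^+\to(\omega_1)^2_\omega$.

## 2. Preliminaries

Suppose $E,F$ are rank-to-rank and $E$ is shorter than $F$. Then $E\lhd F$. Also $F\notin M_E$, since otherwise $M_E$ would contain all bounded subsets of the length of $F$, and hence $E$ itself. So the Mitchell order on all rank-to-rank extenders is the well-ordered sum of the structures $\mathcal E_\lambda$.

Fix $\lambda$ with $\mathcal E=\mathcal E_\lambda\ne\emptyset$, and fix an increasing sequence $(\lambda_n)$ of inaccessible cardinals cofinal in $\lambda$. Call a subset of $\mathcal E$ *bounded* if the critical points of its members are bounded below $\lambda$. By Goldberg's theorem, bounded chains are well-ordered.

A nontrivial elementary $j:V_\lambda\to V_\lambda$ determines an extender ultrapower $\operatorname{Ult}(V,j)$. Its elements are the classes $[f,a]$ with $\operatorname{dom}f\in V_\lambda$ and $a\in j(\operatorname{dom}f)$. The map $E\mapsto i_E\restriction V_\lambda$ identifies $\mathcal E$ with the set of those $j$ whose ultrapower is well-founded. An inner model containing $V_\lambda$ contains $E$ iff it contains $i_E\restriction V_\lambda$.

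We therefore regard members of $\mathcal E$ as embeddings of $V_\lambda$. We also write $j:V\to M_j$ for the ultrapower embedding, but "$j\in M_k$" always refers to $j\restriction V_\lambda$. The *critical sequence* of $j$ is given by $\kappa_0=\operatorname{crit}j$ and $\kappa_{n+1}=j(\kappa_n)$. It consists of inaccessible cardinals and is cofinal in $\lambda$.

For $X\subseteq V_\lambda$ we have $j(X)=\bigcup_{\alpha<\lambda}j(X\cap V_\alpha)\in M_j$. By elementarity, for $j,k\in\mathcal E$,
$$j(k(X))=j(k)\big(j(X)\big).\tag{1}$$

Each $j\in\mathcal E$ enumerates $V_\lambda$. Indeed, if $w_0:\kappa_0\to V_{\kappa_0}$ is a bijection, then $w_0\subseteq j(w_0)\subseteq j(j(w_0))\subseteq\cdots$. Taking the union gives:
$$\text{there is a bijection }w:\lambda\to V_\lambda\text{ definable from }j\text{ and }w_0.\tag{2}$$

### Hulls and correctness

For $j\in\mathcal E$ and inaccessible $\mu<\lambda$, put
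$$H_j^\mu=\{j(f)(a,\mu): a\in V_\mu,\ f\text{ a function on }V_\mu\times(\mu+1)\}.$$
By Łoś's theorem, this is an elementary substructure of $M_j$ that includes $j[V]\cup V_\mu\cup\{\mu\}$. These hulls increase with $\mu$, and their union is $M_j$. Only functions in $V_\lambda$ are needed to compute $H^\mu_j\cap V_\lambda$, so any inner model containing $V_\lambda$ and $j$ computes this set correctly.

The next three lemmas are variants of facts in [8] and [2, §§2–3].

**Lemma 2.1.** *$H_j^\mu$ is closed under sequences of length at most $\omega_1$. Every function from a set $D\in V_\lambda$ into $H^\mu_j$ belongs to $M_j$.*

*Proof.* A function $u\mapsto j(f_u)(a_u,\mu)$ on $D$ is definable from $j(\langle f_u\rangle_{u\in D})$, $j\restriction D$, $\langle a_u\rangle_{u\in D}$ and $\mu$. These all belong to $M_j$. If $D\subseteq\omega_1$, they all belong to $H_j^\mu$. ∎

**Lemma 2.2.** *Let $j\in\mathcal E$.*

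1. *$j(\mathcal E)=\mathcal E\cap M_j$. For $k$ in this set, the ultrapower of $M_j$ by $k$, computed in $M_j$, is $k(M_j)$.*
2. *For $k\in\mathcal E\cap M_j$ and $X\in V_{\lambda+1}\cap M_j$, the statement "$X\in M_k$" is absolute between $M_j$ and $V$.*

*In particular, $k\mapsto j(k)$ embeds $(\mathcal E,\lhd)$ into itself.*

*Proof.* (1) Let $k\in M_j$ be a nontrivial elementary embedding $V_\lambda\to V_\lambda$. Suppose $g:D\to M_j$, where $D\in V_\lambda$, and let $a\in k(D)$. Put $D_n=g^{-1}[H_j^{\lambda_n}]$. Then $a\in k(D_n)$ for some $n$, so $[g,a]=[g\restriction D_n,a]$. By Lemma 2.1, $g\restriction D_n\in M_j$.

Hence the ultrapower of $M_j$ by $k$ is the same whether it is formed with functions from $M_j$ or from $V$. In particular, it has the same ordinals as $\operatorname{Ult}(V,k)$. Both assertions follow, since well-foundedness is absolute and $j(\lambda)=\lambda$.

(2) Let $(\kappa_n)$ be the critical sequence of $k$. If $\mu>\kappa_0$, every $\kappa_n$ lies in $H_k^\mu$. By Lemma 2.1, $X\in M_k$ iff there is $\mu$ such that $X\cap V_{\kappa_n}\in H^\mu_k$ for all $n$. This condition is absolute. ∎

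**Lemma 2.3.** *$\mathcal E$ is closed under composition. If $y_0\lhd\cdots\lhd y_n$ is a chain in $\mathcal E$ and $Y=y_0\circ\cdots\circ y_n$, then*
$$V_{\lambda+1}\cap M_Y=V_{\lambda+1}\cap\bigcap_{i\le n}M_{y_i}.$$

*Proof.* Let $j,k\in\mathcal E$, and let $l:M_j\to j(M_k)$ be the ultrapower embedding by $j(k)$. Then $l\circ j=j\circ k$. Every element of $j(M_k)$ has the form
$$l\big(j(f)(a)\big)(b)=(j\circ k)(f)(l(a))(b)\qquad(a,b\in V_\lambda).$$
So $j\circ k:V\to j(M_k)$ is the ultrapower embedding determined by its restriction to $V_\lambda$. Thus $j\circ k\in\mathcal E$ and $M_{j\circ k}=j(M_k)$.

If $j\lhd k$, then $j(M_k)$ is $M_j$ as computed in $M_k$, by Lemma 2.2(1). By Lemma 2.2(2), its subsets of $V_\lambda$ are exactly those in $M_j\cap M_k$. Now use induction on $n$, with $j=y_0\circ\cdots\circ y_{n-1}\in M_{y_n}$ and $k=y_n$. ∎

### Infinite compositions

Let $(R_i)_{i<\omega}$ be binary relations, each a member of $V_\lambda$. A *thread* through $(R_i)$ is a sequence $(a_i)$ with $(a_i,a_{i+1})\in R_i$ for all $i$. We use a standard criterion.

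**Lemma 2.4.** *A nontrivial elementary $j:V_\lambda\to V_\lambda$ belongs to $\mathcal E$ iff, whenever $(j(R_i))$ has a thread, so does $(R_i)$.*

*Proof.* Suppose $j\in\mathcal E$ and $(R_i)$ has no thread. The tree of finite partial threads has a rank function. Its image under $j$ shows that $(j(R_i))$ has no thread.

Conversely, suppose the $[f_i,a_i]$ form a descending sequence of ordinals of $\operatorname{Ult}(V,j)$, with each $f_i$ ordinal-valued. Put $R_i=\{(u,v):f_i(u)>f_{i+1}(v)\}$. Then $(a_i)$ is a thread through $(j(R_i))$, while $(R_i)$ has none. ∎

The next argument is in the style of the inverse limit arguments in [6]. Set $\operatorname{crit}(\mathrm{id})=\lambda$.

**Lemma 2.5.** *Let $k_n\in\mathcal E\cup\{\mathrm{id}\}$ with $\lim_n\operatorname{crit}k_n=\lambda$. For each $a\in V_\lambda$, the sequence $(k_0\circ\cdots\circ k_n)(a)$ is eventually constant. The limit map $k_0\circ k_1\circ\cdots$ belongs to $\mathcal E\cup\{\mathrm{id}\}$.*

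*Proof.* Each $a\in V_\lambda$ is fixed by all but finitely many $k_n$. So the limits $K_n=k_n\circ k_{n+1}\circ\cdots$ exist and are elementary, and $K_n=k_n\circ K_{n+1}$.

Let $a^0$ be a thread through $(K_0(R_i))_i$. Put $\gamma_n=\min_{l\ge n}\operatorname{crit}k_l$. Let $m_n$ be the largest $m\le n$ such that $R_i\in V_{\gamma_n}$ for all $i<m$. Then $m_n\to\infty$.

Given a thread $a^n$ through $(K_n(R_i))_i$, define
$$R_i'=\begin{cases}\{(a^n_i,a^n_{i+1})\}&i<m_n,\\ K_{n+1}(R_i)&i\ge m_n.\end{cases}$$
For $i<m_n$ we have $R_i'\subseteq R_i=K_n(R_i)=K_{n+1}(R_i)$, and $k_n$ fixes $R_i'$. Thus $a^n$ is a thread through $(k_n(R_i'))_i$. By Lemma 2.4, $(R'_i)$ has a thread $a^{n+1}$. It is a thread through $(K_{n+1}(R_i))_i$ and agrees with $a^n$ below $m_n$.

The pointwise limit of the $a^n$ is a thread through $(R_i)$. Apply Lemma 2.4 to $K_0$. ∎

To show that a set does not belong to an ultrapower, we use the following observation.

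**Lemma 2.6.** *Let $k\in\mathcal E$, and let $S\in M_k$ be a set of ordinals of order type $\omega$. For all sufficiently large regular $\delta<\lambda$, the set $S$ is disjoint from $[\sup k[\delta],\,k(\delta))$.*

*Proof.* Write $S=k(f)(a)$, where $\operatorname{dom}f\in V_\lambda$ and the values of $f$ are countable sets of ordinals. Their union $T$ has size less than $\lambda$, and $S\subseteq k(T)$. If $\delta>|T|$ is regular, then $T\cap\delta\subseteq\gamma$ for some $\gamma<\delta$. Hence $S\cap k(\delta)\subseteq k(\gamma)$. ∎

## 3. Countable partial orders

Fix $j\in\mathcal E$ with critical sequence $(\kappa_n)$. We construct, for each infinite $A\subseteq\omega$, an element of $\mathcal E$ with critical sequence $(\kappa_n)_{n\in A}$.

Put $j_0=j$ and $j_{n+1}=j(j_n)$. Then $j_m\in\mathcal E$ has critical sequence $(\kappa_n)_{n\ge m}$. Thus $j_m(\kappa_n)=\kappa_{d_m(n)}$, where $d_m$ is the increasing enumeration of $\omega\setminus\{m\}$.

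For $m\le n$ we have $j_m(j_n)=j_{n+1}$, by applying $j$ a total of $m$ times to $j_0(j_{n-m})=j_{n-m+1}$. By (1),
$$j_{n+1}\circ j_m=j_m\circ j_n\qquad(m\le n).\tag{3}$$
The maps $d_m$ satisfy the same identities.

A strictly increasing $f:\omega\to\omega$ can be written uniquely as $f(n)=n+r_0+\cdots+r_n$ with $r_i\in\omega$. Define
$$J_f=j_0^{r_0}\circ j_1^{r_1}\circ j_2^{r_2}\circ\cdots,$$
where exponents denote composition. By Lemma 2.5, $J_f\in\mathcal E\cup\{\mathrm{id}\}$.

**Lemma 3.1.** *We have $J_f(\kappa_n)=\kappa_{f(n)}$, and $J_f\restriction V_{\kappa_n}$ depends only on $f\restriction n$. Moreover, $J_f\circ J_g=J_{f\circ g}$.*

*Proof.* The first two assertions follow from $j_m(\kappa_n)=\kappa_{d_m(n)}$ and $\operatorname{crit}j_m=\kappa_m$.

Suppose $f$ and $g$ have cofinite range. Then $J_f\circ J_g$ is a finite word in the $j_m$. Replacing the left side of (3) by the right side lowers the sum of the indices. So finitely many replacements produce a word with nondecreasing indices, that is, some $J_h$. Evaluating at the $\kappa_n$ gives $h=f\circ g$.

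For general $f,g$, the restrictions of both sides to $V_{\kappa_n}$ depend on only finitely many values of $f$ and $g$. So the general case follows from the cofinite case. ∎

For infinite $A\subseteq\omega$ with increasing enumeration $f$, put
$$J_A=J_f,\qquad e_A=J_A(j),\qquad S_A=\{\kappa_n:n\in A\}.$$
Then $e_A\in\mathcal E$, and its critical sequence enumerates $S_A$. Lemma 3.1 gives $J_h(e_A)=e_{h[A]}$. Also $e_{[b,\omega)}=j_b$.

**Lemma 3.2.** *Let $A,B\subseteq\omega$ be infinite, and let $b=\min B$.*

1. *If $A\subseteq[0,b)\cup(B\setminus\{b\})$, then $J_A(X)\in M_{e_B}$ for every $X\subseteq V_\lambda$. In particular, $e_A\lhd e_B$.*
2. *If $A\setminus B$ is infinite, then $S_A$ belongs to neither $M_{J_B}$ nor $M_{e_B}$. In particular, $e_A\notin M_{e_B}$.*

*Proof.* (1) Let $h$ enumerate $[0,b)\cup B$. Then $h$ maps $[b,\omega)$ onto $B$, so $J_h(j_b)=e_B$. The range of $h\circ d_b$ includes $A$. Hence the enumeration of $A$ is $h\circ d_b\circ g$ for some strictly increasing $g$. By Lemma 3.1 and (1),
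$$J_A(X)=J_h\big(j_b(J_g(X))\big)=e_B\big(J_h(J_g(X))\big)\in M_{e_B}.$$

(2) Let $f$ enumerate $B$. Take $n\in A\setminus B$ above $b$, and let $i$ satisfy $f(i)<n<f(i+1)$. Choose a strictly increasing $f'$ with $f'\restriction(i+1)=f\restriction(i+1)$ and $f'(i+1)=n$. The maps $J_B$ and $J_{f'}$ agree on ordinals below $\kappa_{i+1}$. Therefore
$$\sup J_B[\kappa_{i+1}]\le\kappa_n<J_B(\kappa_{i+1}).$$
Since $\kappa_{i+1}$ is regular, $\sup j[\kappa_i]<\kappa_{i+1}$. So we also have
$$\sup e_B[\kappa_{f(i)}]=J_B(\sup j[\kappa_i])<\kappa_n<\kappa_{f(i+1)}=e_B(\kappa_{f(i)}).$$
As $A\setminus B$ is infinite, these inequalities occur for arbitrarily large $i$. Apply Lemma 2.6. ∎

**Proof of Theorem A.** Let $P$ be a countable partial order. Choose pairwise disjoint infinite sets $O_p\subseteq\omega$ for $p\in P$. Put
$$m_p=\min O_p,\qquad A_p=\Big(\bigcup_{r\le p}O_r\Big)\setminus[0,m_p).$$
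Then $\min A_p=m_p$, so the $e_{A_p}$ have distinct critical points.

If $p<q$, then $A_p\subseteq[0,m_q)\cup(A_q\setminus\{m_q\})$. So $e_{A_p}\lhd e_{A_q}$ by Lemma 3.2(1).

If $p\not\le q$, then $O_p\subseteq A_p\setminus A_q$. So $e_{A_p}\notin M_{e_{A_q}}$ by Lemma 3.2(2).

Since $\lhd$ is irreflexive, $p\mapsto e_{A_p}$ is an embedding. ∎

## 4. The classification of chains

### The restriction

The following lemma uses the method of reflecting a minimal counterexample, as in [8] and [2]. Here we reflect through all finite compositions from the top block.

**Lemma 4.1.** *No chain in $\mathcal E$ has infinite bounded subsets $C_0,C_1,\ldots$ such that, for every $m$, all members of $C_{m+1}$ are below all members of $C_m$.*

*Proof.* A *ladder* consists of $y^m_n\in\mathcal E$ and $\delta_m<\lambda$, for $m,n<\omega$, such that

- $\operatorname{crit}y^m_n\le\delta_m$, and
- $y^m_n\lhd y^{m'}_{n'}$ whenever $m>m'$, or $m=m'$ and $n<n'$.

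Bounded chains are well-ordered, so a counterexample to the lemma yields a ladder. Choose a ladder with the least possible value of $\delta_0$. This ordinal is definable from $\lambda$. Put $Y_n=y^0_0\circ\cdots\circ y^0_n$. We claim that
$$Y_n(\delta_0)\le\delta_1\quad\text{for every }n.\tag{4}$$

Fix $n$ and let $M=M_{Y_n}$. By Lemma 2.3, $y^m_l\in M$ for all $m\ge1$ and all $l$. In $M$, form the tree of finite arrays
$$\big((u^m_l)_{m,l<r},(\varepsilon_m)_{m<r}\big)$$
that satisfy the ladder conditions and have $\varepsilon_0=\delta_1$, ordered by extension. By Lemma 2.2, $M$ is correct about $\mathcal E$ and $\lhd$. Hence $u^m_l=y^{m+1}_l$ and $\varepsilon_m=\delta_{m+1}$ define an infinite branch of this tree in $V$.

By absoluteness of well-foundedness, the tree has an infinite branch in $M$. So $M$ has a ladder whose first bound is $\delta_1$. By elementarity, the least first bound of a ladder in $M$ is $Y_n(\delta_0)$. This proves (4).

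Now let $z_n=Y_n(y^0_{n+1})\in\mathcal E$. By (4), $\operatorname{crit}z_n\le\delta_1$ for all $n$. By (1),
$$z_{n+1}=Y_n\big(y^0_{n+1}(y^0_{n+2})\big)=z_n\big(Y_n(y^0_{n+2})\big)\in M_{z_n}.$$
Thus $z_0\rhd z_1\rhd\cdots$ is a bounded descending sequence, contradicting Goldberg's theorem. ∎

**Proof of Theorem B(1).** By the first paragraph of Section 2, it suffices to consider a chain $L\subseteq\mathcal E$. For $x\lhd y$ in $L$, write $x\ll y$ if the open interval of $L$ between them has an infinite bounded subset. By Lemma 4.1, $\ll$ is well-founded. Let $\rho$ be its rank function.

If $z\ll x\lhd y$, then $z\ll y$. Hence $x\lhd y$ implies $\rho(x)\le\rho(y)$, and $L$ is the well-ordered sum of the fibers of $\rho$.

Suppose a fiber is uncountable. Since $\operatorname{cf}\lambda=\omega$, it has an uncountable bounded subset, which is well-ordered. Let $x$ and $y$ be the elements of this subset in positions $0$ and $\omega$. Then $x\ll y$, although $\rho(x)=\rho(y)$. So every fiber is countable. ∎

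### The converse

The only consequence of $\mathrm{I1}(\lambda)$ needed in Theorems B and C is
$$\text{for every }X\subseteq V_\lambda\text{ there is }k\in\mathcal E\text{ with }X\in M_k.\tag{$*$}$$
It follows by the usual square root reflection argument (see [6]). Let $i:V_{\lambda+1}\to V_{\lambda+1}$ be nontrivial and elementary. By Lemma 2.4, $i\restriction V_\lambda\in\mathcal E$, and $\mathcal E$ is definable over $V_{\lambda+1}$. The property of being $k(Z)$ for some $k\in\mathcal E$ and $Z\subseteq V_\lambda$ holds of $i(X)$. By elementarity it holds of $X$.

**Lemma 4.2.** *Assume $(*)$. For every $X\subseteq V_\lambda$ there is a chain $C\subseteq\mathcal E$ of order type $\mathbb Q$ such that $X\in M_y$ for all $y\in C$.*

*Proof.* Let $F$ be a finite chain with $X\in M_y$ for all $y\in F$. Split $F$ into a lower part $F^-$ and an upper part $F^+$, either of which may be empty. It suffices to insert between them some $z$ with $X\in M_z$. Repeating this $\omega$ times then produces a countable dense chain without endpoints.

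If $F^+=\emptyset$, let $N=V$. Otherwise let $N=M_Y$, where $Y$ is the composition of $F^+$ from Lemma 2.3. The set $X$ and all members of $F^-$ lie in $N$. So does a set $X'\subseteq V_\lambda$ coding these finitely many sets.

By elementarity, $N$ satisfies $(*)$. By Lemma 2.2, there is $z\in\mathcal E\cap N$ with $X'\in M_z$. Then $X\in M_z$, every member of $F^-$ is below $z$, and by Lemma 2.3 every member of $F^+$ is above $z$. Since $\lhd$ has no cycles, $F\cup\{z\}$ is a chain as required. ∎

**Proof of Theorem B(2).** Construct chains $C_\alpha$ of type $\mathbb Q$ by recursion on $\alpha<\lambda^+$. At stage $\alpha$, at most $\lambda$ embeddings have been chosen. Code them by a single $X\subseteq V_\lambda$ and apply Lemma 4.2. The union $C$ of the $C_\alpha$ is a chain of type $\lambda^+\times\mathbb Q$.

To add the last block, apply the proof of Theorem A to $P=1+\mathbb Q$, with least element $p$. By Lemma 2.2, $\{J_{A_p}(x):x\in C\}$ is a chain isomorphic to $C$. By Lemma 3.2(1), all its members are below every $e_{A_q}$ with $q>p$. Together these form a chain of type $(\lambda^++1)\times\mathbb Q$.

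Finally, a well-ordered sum of countable linear orders of total size at most $\lambda$ embeds into $\lambda^+\times\mathbb Q$. With part (1), this gives the stated characterization. ∎

## 5. An obstruction of height two

**Proof of the bound in Theorem C.** The argument adapts the Gabay–O'Connor strategy for infinite hat puzzles [4].

Suppose such a family exists with $\theta=\mathfrak c^+$. For $\alpha\ne\beta$, the first paragraph of Section 2 gives
$$\operatorname{lh}y_\alpha\le\operatorname{lh}x_\alpha\le\operatorname{lh}y_\beta.$$
So all the extenders have the same length $\lambda$.

Color $\{\alpha,\beta\}$ by the least $n$ such that $x_\alpha\in H^{\lambda_n}_{y_\beta}$ and $x_\beta\in H^{\lambda_n}_{y_\alpha}$. Take a homogeneous set of size $\aleph_1$ and reindex it as $\{\infty\}\cup\omega_1$. By Lemma 2.1, for each $\beta<\omega_1$,
$$\langle x_\alpha:\alpha\in\omega_1\setminus\{\beta\}\rangle\in M_{y_\beta}.\tag{5}$$

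Let $(\kappa_n)$ be the critical sequence of $x_\infty$. Let $w:\lambda\to V_\lambda$ be a bijection obtained from $x_\infty$ by (2). Both $(\kappa_n)$ and $w$ belong to $M_{y_\beta}$ for every $\beta<\omega_1$. Put
$$s_n=\langle x_\alpha\cap V_{\kappa_n}:\alpha<\omega_1\rangle\in V_\lambda.$$
Let $r_n$ be the first $\omega_1$-sequence in the enumeration $w$ that differs from $s_n$ in only finitely many places. Only countably many coordinates are exceptional for some $n$. So there is $\beta<\omega_1$ with $r_n(\beta)=s_n(\beta)$ for all $n$.

The definition of $r_n$ does not depend on the value $s_n(\beta)$. By (5), the sequence $(r_n)_{n<\omega}$ can therefore be computed in $M_{y_\beta}$. Hence $x_\beta=\bigcup_n r_n(\beta)\in M_{y_\beta}$, a contradiction. ∎

**Proof that the bound is attained.** By Theorem B(2), $|\mathcal E|\geq\lambda^+$. Choose $\lambda^+$ members with the same critical point. Let $j$ be one of them, and use the notation of Section 3. Applying $j$ repeatedly shows that, for each $n$, there are at least $\lambda^+$ members of $\mathcal E$ with critical point $\kappa_n$.

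Given $\lambda^+$ members of $\mathcal E$ and a cardinal $\delta<\lambda$, there is $\gamma<\lambda$ such that they have at least $\delta$ distinct restrictions to $V_\gamma$. Otherwise there would be at most $\delta^\omega<\lambda$ of them. We can therefore recursively choose an increasing sequence $(\gamma_n)$ cofinal in $\lambda$, and $k^n_\xi\in\mathcal E$ for $\xi<\kappa_{n+1}$, such that

- $\operatorname{crit}k^n_\xi>\gamma_n$, and
- for fixed $n$, the maps $k^n_\xi\restriction V_{\gamma_{n+1}}$ are pairwise distinct.

Code these data by $p\subseteq V_\lambda$, and let $W=J_{\{0,2,4,\ldots\}}$. By Lemma 2.2, $W(p)$ codes embeddings $l^n_\xi\in\mathcal E$, for $\xi<\kappa_{2n+2}$. They have the same two properties relative to the ordinals $\gamma'_n=W(\gamma_n)$. For $t\in\prod_n\kappa_{2n+2}$, Lemma 2.5 gives
$$x(t)=l^0_{t(0)}\circ l^1_{t(1)}\circ\cdots\in\mathcal E.$$
On $V_{\gamma'_{n+1}}$ this map agrees with $l^0_{t(0)}\circ\cdots\circ l^n_{t(n)}$. Since the factors are injective, $t$ can be recovered recursively from $x(t)$ and $W(p)$. Thus an inner model containing $V_\lambda$ and $W(p)$ contains $x(t)$ iff it contains $t$.

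Let $(A_\alpha)_{\alpha<\mathfrak c}$ be infinite, pairwise almost disjoint sets of odd numbers. Set $t_\alpha(n)=\kappa_{2n+1}$ if $2n+1\in A_\alpha$, and $t_\alpha(n)=0$ otherwise. Define
$$x_\alpha=x(t_\alpha),\qquad y_\beta=J_{\omega\setminus A_\beta}.$$
The set $\omega\setminus A_\beta$ contains all even numbers, so $W=y_\beta\circ J_g$ for some $g$. Hence $W(p)\in M_{y_\beta}$, and
$$x_\alpha\lhd y_\beta\iff t_\alpha\in M_{y_\beta}\iff S_{A_\alpha}\in M_{y_\beta}.$$

For $\alpha=\beta$ the last condition fails, by Lemma 3.2(2). For $\alpha\neq\beta$, let $f$ enumerate $\omega\setminus A_\beta$. Then $S_{A_\alpha}$ differs finitely from $y_\beta(\{\kappa_i:f(i)\in A_\alpha\})$, so the condition holds. ∎

## 6. The hypotheses of Theorem B

**Lemma 6.1.** *For $j\in\mathcal E$ and inaccessible $\mu<\lambda$, there is $\nu<\lambda$ such that $\operatorname{otp}(H^\mu_j\cap\beta)<\beta$ whenever $\nu\le\beta<\lambda$.*

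*Proof.* Write $H=H_j^\mu$. Counting representing functions gives $|H\cap j(\gamma)|\le|\gamma|^\mu$ for infinite $\gamma$. Let $(\kappa_n)$ be the critical sequence of $j$, and suppose $\kappa_n>\mu$.

If $\kappa_{n+1}\le\beta<\kappa_{n+1}^+=j(\kappa_n^+)$, then $|H\cap\beta|\le\kappa_n^+<|\beta|$. If $\kappa_{n+1}^+\le\beta<\kappa_{n+2}=j(\kappa_{n+1})$, then $|H\cap\beta|\le\kappa_{n+1}<|\beta|$. These cases cover all sufficiently large $\beta<\lambda$. ∎

**Lemma 6.2.** *Let $C\subseteq\mathcal E$ be a chain of size $\mathfrak c^+$, and let $\mu_0<\lambda$. There are $y_0\lhd y_1\lhd\cdots$ in $C$ and an inaccessible $\mu\in(\mu_0,\lambda)$ such that*
$$K=\bigcap_{n\ge1}H^\mu_{y_n}$$
*contains $y_0$ and a bijection $w:\lambda\to V_\lambda$, and $|K\cap V_\lambda|<\lambda$.*

*Proof.* Shrink $C$ so that it is bounded. Color a pair $x\lhd y$ by the least $n$ with $x\in H_y^{\lambda_n}$, and take an uncountable homogeneous set. Choose an inaccessible $\mu<\lambda$ above $\mu_0$, the critical points, and the $\lambda_n$ given by the homogeneous color.

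Since $\operatorname{cf}\lambda=\omega$, a single $\nu$ witnesses Lemma 6.1 for uncountably many members of the homogeneous set. Choose $y_0\lhd y_1\lhd\cdots$ among them, and write $H_n=H^\mu_{y_n}$. Then $y_m\in H_n$ for $m<n$. In particular $y_0\in K$, and (2) gives a bijection $w\in K$. As $K\cap V_\lambda=w[K\cap\lambda]$, it remains to show that $|K\cap\lambda|<\lambda$.

Otherwise choose $\alpha\in K\cap\lambda$ with $\operatorname{otp}(K\cap\alpha)\ge\nu$. For $n\ge1$ put
$$B_n=\alpha\cap H_1\cap\cdots\cap H_n.$$
The order types of the $B_n$ are nonincreasing. So for some $n$, the sets $B_n$ and $B_{n+1}$ have the same order type $\beta\ge\nu$.

The set $B_n$ is definable in $M_{y_{n+1}}$ from $\alpha,\mu,y_1,\dots,y_n$. Hence its increasing enumeration $\pi:\beta\to B_n$ belongs to $H_{n+1}$. Then $\pi$ maps $H_{n+1}\cap\beta$ onto $B_{n+1}$. This gives $\operatorname{otp}(H_{n+1}\cap\beta)=\beta$, contrary to the choice of $\nu$. ∎

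**Proof of Theorem D.** (1) Suppose $D\subseteq\mathcal E$ has size $\lambda^+$ and lies entirely below a chain $C\subseteq\mathcal E$ of size $\mathfrak c^+$. For $x\in D$ and $y\in C$, let $c_x(y)$ be the least $n$ with $x\in H^{\lambda_n}_y$.

There are fewer than $\lambda$ functions $C\to\omega$, so we may assume that $c_x$ does not depend on $x$. After shrinking $C$, we may also assume that it is constant, with value $n$. Apply Lemma 6.2 with $\mu_0=\lambda_n$. Then $D\subseteq K$.

Each $x\in D$ is the union of the sets $x\cap V_\kappa$, for $\kappa$ in its critical sequence. These sets lie in $K\cap V_\lambda$. Hence $|D|\le|K\cap V_\lambda|^\omega<\lambda$, a contradiction.

(2) Take $y_n$, $K$ and $w$ from Lemma 6.2. Using $w$ and Gödel pairing, code $(V_\lambda,\in,y_0)$ by a set $X\subseteq\lambda$ with $X\in K$. The model $L[X]$ contains $V_\lambda$ and $y_0$. The existence of threads is absolute, so by Lemma 2.4 it satisfies $y_0\in\mathcal E_\lambda$.

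Each $H^\mu_{y_n}$ with $n\ge1$ is closed under the canonical Skolem functions of $L[X]$. Thus $K\cap L[X]\prec L[X]$. Moreover, $K$ contains a proper class of ordinals: any ordinal of cofinality $\omega$ that is closed under all the $y_n$ is fixed by all of them.

The transitive collapse of $K\cap L[X]$ is therefore an inner model $L[\bar X]$. It has a rank-to-rank extender of length $\bar\lambda=\operatorname{otp}(K\cap\lambda)<\lambda$. For any inaccessible $\delta\in(\bar\lambda,\lambda)$, the set $V_\delta\cap L[\bar X]$ is a transitive model of $\mathrm{ZFC}+\mathrm{I2}$. ∎

By Gödel's second incompleteness theorem, if $\mathrm{ZFC}+\mathrm{I2}$ is consistent, it does not prove that some $\mathcal E_\lambda$ contains a chain of size $\mathfrak c^+$. We do not know whether I2 alone yields an uncountable chain, or whether $\lambda^++\omega_1$ can embed into $\mathcal E_\lambda$.

## References

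1. O. Ben-Neria, *The structure of the Mitchell order – II*, Ann. Pure Appl. Logic 166 (2015). arXiv:1408.3621.
2. O. Ben-Neria and S. Müller, *Infinite decreasing chains in the Mitchell order*, Arch. Math. Logic 60 (2021), 771–781. arXiv:1908.10224.
3. G. Goldberg, *Rank-to-rank embeddings and Steel's conjecture*, J. Symb. Log. 86 (2021). See also *The internal relation*, arXiv:1810.04290, §3.1.
4. C. S. Hardin and A. D. Taylor, *An introduction to infinite hat problems*, Math. Intelligencer 30 (2008), no. 4.
5. A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
6. R. Laver, *Implications between strong large cardinal axioms*, Ann. Pure Appl. Logic 90 (1997), 79–90.
7. I. Neeman, *The Mitchell order below rank-to-rank*, J. Symb. Log. 69 (2004).
8. J. R. Steel, *The well-foundedness of the Mitchell order*, J. Symb. Log. 58 (1993), 931–940.
9. J. Witzany, *Any behaviour of the Mitchell ordering of normal measures is possible*, Proc. Amer. Math. Soc. 124 (1996). arXiv:math/9312203.
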